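\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof:]}{\end{proof}}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\spn}{span}

\title[Topological minors of matroids]{On the density of matroids omitting a subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\bF$ be a finite field of characteristic $p$, and let $N$ be a $\GF(p)$-representable matroid. We show that a simple rank-$r$ $\bF$-representable matroid with no subdivision of $N$ as a restriction has at most $r^{2+o(1)}$ elements, and has at most $r^{1+o(1)}$ elements if $N$ is graphic. Both exponents are best possible. Thus, over finite fields and up to the $o(1)$ terms, the linear--quadratic--exponential trichotomy of the Growth Rate Theorem holds for topological minors.
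\end{abstract}
\maketitle

\section{Introduction}

A \emph{subdivision} of a matroid $N$ is a matroid obtained from $N$ by series extensions, and $N$ is a \emph{series minor}, or \emph{topological minor}, of $M$ if some restriction of $M$ is isomorphic to a subdivision of $N$. Our first result concerns cliques.

\begin{theorem}\label{maingraph}
Let $\bF$ be a finite field, $t$ a positive integer, and $\eps>0$. If $r$ is sufficiently large, then every simple rank-$r$ $\bF$-representable matroid with at least $r^{1+\eps}$ elements has a subdivision of $M(K_t)$ as a restriction.
\end{theorem}

Mader \cite{mader} proved that a linear number of edges forces a subdivision of $K_t$ in a simple graph, and the order of the constant was found in \cite{bt,ks}. His theorem has been carried over to matroids only in its weaker form for minors. Geelen and Whittle \cite{gw} showed that excluding an $M(K_t)$-minor and a long line gives a linear bound. The constant was improved by Geelen \cite{g11}, and made singly exponential by Nelson, Norin and Rivera Omana \cite{nnr}. These proofs contract arbitrary elements, and so give no control over restrictions. For subdivisions of a general $M(K_t)$ we know of no earlier bound that is subexponential in $r$, even for binary matroids. The closest result appears to be Ge's theorem on $M(K_{s,t})$-restrictions \cite{ge}, which yields $O(|\bF|^{(1-1/t)r})$.

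Every series minor of $M(K_{r+1})$ is graphic, so $\binom{r+1}{2}$ elements do not force anything else. We show that slightly more elements force everything that could be forced.

\begin{theorem}\label{mainall}
Let $\bF$ be a finite field of characteristic $p$, let $N$ be a $\GF(p)$-representable matroid, and let $\eps>0$. If $r$ is sufficiently large, then every simple rank-$r$ $\bF$-representable matroid with at least $r^{2+\eps}$ elements has a subdivision of $N$ as a restriction.
\end{theorem}

For a class $\cM$, let $h_{\cM}(r)$ be the largest size of a simple member of rank at most $r$. The Growth Rate Theorem of Geelen, Kabell, Kung and Whittle (see \cite{gkw}) says that this function is linear, quadratic or exponential whenever $\cM$ is minor-closed and omits a line. The two theorems above show that, over a finite field, the gaps between these rates survive when only series contractions are allowed.

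\begin{theorem}\label{maingrowth}
Let $\bF$ be a finite field of characteristic $p$, and let $\cM$ be a nonempty class of $\bF$-representable matroids that is closed under series minors. Then one of the following holds:
\begin{enumerate}[(i)]
\item $h_{\cM}(r)\le r^{1+o(1)}$;
\item $\cM$ contains all graphic matroids, and $\binom{r+1}{2}\le h_{\cM}(r)\le r^{2+o(1)}$;
\item $\cM$ contains all $\GF(p)$-representable matroids, and $\frac{p^r-1}{p-1}\le h_{\cM}(r)\le|\bF|^r$.
\end{enumerate}
\end{theorem}

Most of the work goes into the next theorem. It says that every class in (i) or (ii) obeys a form of the Moore bound for graphs of large girth \cite{ahl}.

\begin{theorem}\label{maingirth}
Let $\bF$, $N$ and $\eps$ be as in Theorem~\ref{mainall}. There is an integer $g$ such that every rank-$r$ $\bF$-representable matroid with girth at least $g$ and more than $r^{1+\eps}$ elements has a subdivision of $N$ as a restriction.
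\end{theorem}

We have not been able to remove the $o(1)$ terms, so our results do not contain the linear and quadratic bounds that are known for minors. Our proofs also make essential use of a representation. We expect that the error terms are unnecessary.

\begin{conjecture}\label{conj}
The upper bounds in Theorem~\ref{maingrowth}(i) and (ii) can be replaced by $O(r)$ and $O(r^2)$.
\end{conjecture}

By Lemma~\ref{lower}, the linear constant for $M(K_t)$ would have to be at least $|\bF|^{(1/2-o(1))t^2}$.

\subsection*{The proof}

To subdivide a configuration of vectors in a subspace $W$, we must write each vector as a combination of elements of the matroid, in such a way that the elements used have no further dependency modulo $W$. The pigeonhole principle supplies many combinations. The difficulty is to rule out the further dependencies, since the combinations may have nearly $r$ terms. We treat three ranges of girth separately.

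Section~\ref{shortsection} deals with circuits of bounded size. Using entropy inequalities, we show that an $n$-element matroid with no subdivision of $N$ has a restriction of large girth with $n^{1/2-o(1)}$ elements, or with $n^{1-o(1)}$ elements if $N$ is graphic. This is the source of the two exponents, and it reduces everything to Theorem~\ref{maingirth}. In Section~\ref{pinsection} we raise the girth from a large constant to a power of $n$, and obtain a first polynomial bound on $n$.

The remaining range is the hardest, because two typical long circuits of about the same size need not be skew. In Section~\ref{buildsection} we use combinations of widely separated sizes to build a \emph{scaffold}. This represents each of $2^m$ vectors in a space of dimension $O(m)$ many times over, and each of its dependencies uses a constant proportion of some representation. In Section~\ref{exploitsection} we use unwanted dependencies to shorten the representations, until only a bounded number per representation remain. The polynomial bound then shows that $2^m$ is at most a polynomial in $m$.

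\section{Preliminaries}

We follow Oxley \cite{oxley} for matroids. Fix a field $\bF$ of order $q$ and characteristic $p$, and a $\GF(p)$-representable matroid $N$; constants may depend on these. The letter $E$ denotes a finite set of nonzero, pairwise nonparallel vectors over $\bF$, identified with the matroid it represents, and $n=|E|$. We call $E$ \emph{$N$-free} if $N$ is not a series minor of $E$. This property passes to series minors. Unless we say otherwise, asymptotic notation and the abbreviation `whp' refer to $n\to\infty$, and logarithms are natural.

\subsection*{Words}

A \emph{word} is a function $y:E\to\bF$, and its \emph{sum} is $\partial y=\sum_e y(e)e$. Set notation applied to a word refers to its support; in particular, the \emph{size} $|y|$ is the size of the support. A word is \emph{on} $S$ if its support lies in $S$. Write $z\preceq y$ if $y$ agrees with $z$ on the support of $z$. If $E$ has girth more than $2j$, then distinct words of size at most $j$ have distinct sums.

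\begin{lemma}\label{route}
Let $W$ be a subspace, and let $y_1,\dots,y_s$ be disjoint nonzero words with sums in $W$. Suppose that every word on their union with sum in $W$ is a linear combination of the $y_i$. Then $\partial y_1,\dots,\partial y_s$ represent a series minor of $E$.
\end{lemma}
\begin{proof}
The words on the union with sum zero are exactly the words $\sum c_iy_i$ with $\sum c_i\partial y_i=0$. We therefore obtain a subdivision by keeping one element of $y_i$ if $\partial y_i$ is a coloop, and all of $y_i$ otherwise.
\end{proof}

\subsection*{Random words}

For $\lambda:E\to[0,\infty)$, put $\lambda^y=\prod_{e\in y}\lambda(e)$, and define
\[\Phi_\lambda(j)=\max_v\sum_{|y|=j,\ \partial y=v}\lambda^y.\]
A random word $Y$ is \emph{$\lambda$-spread} if $\Pr[z\preceq Y]\le\lambda^z$ for all $z$. Its support then contains a given set $S$ with probability at most $(q\lambda)^S$. It is \emph{homogeneous} if $|Y|$ and $\partial Y$ are constant. We use the following theorem of Frankston, Kahn, Narayanan and Park, which builds on \cite{alwz}.

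\begin{theorem}[{\cite[Theorem 1.6]{fknp}}]\label{spread}
There is an absolute constant $K$ with the following property. Let $k\ge2$, and let $Y$ be a random subset of $E$ with $|Y|\le k$ and $\Pr[S\subseteq Y]\le\lambda^S$ for all $S$. If $A$ includes each $e$ independently with probability $\min(1,K\lambda(e)\log k)$, then with probability at least $1/2$ it contains a possible value of $Y$.
\end{theorem}

The theorem is stated in \cite{fknp} for constant $\lambda$. To get the form above, split each $e$ into $\lceil\lambda(e)/\lambda_0\rceil$ copies, let $Y$ use a uniformly random copy, and let $\lambda_0\to0$. The next lemma is a version of the spread approximation of Kupavskii and Zakharov \cite{kz}.

\begin{lemma}\label{kernel}
Let $0<\zeta\le1$, and suppose that $\Pr[z\preceq Y]\le n^L\lambda^z$ for all $z$. Apart from a set of probability at most $1/n$, the values of $Y$ can be split into classes as follows. Each class has a \emph{kernel} $z$ with $|z|\le2(L+1)\zeta^{-1}\log n$ such that, conditional on the class, $z\preceq Y$ and $Y-z$ is $(1+\zeta)\lambda$-spread.
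\end{lemma}
\begin{proof}
While the set $\cF$ of unclassified values has probability more than $1/n$, choose $z$ to maximize $\Pr[Y\in\cF,\ z\preceq Y]/((1+\zeta)\lambda)^z$, and make $\{y\in\cF:z\preceq y\}$ a class. Maximality gives the spread. The maximum lies between $1/n$ and $n^L(1+\zeta)^{-|z|}$, which bounds $|z|$.
\end{proof}

\section{Lower bounds}

Free matroids, cliques and projective geometries over $\GF(p)$ show that the exponents in Theorem~\ref{maingrowth}, and the hypothesis on $N$ in Theorem~\ref{mainall}, cannot be improved. Random matroids bound the constant in Conjecture~\ref{conj}.

\begin{lemma}\label{lower}
Let $t\ge4$, $d=\binom{t-1}{2}$ and $c=\lfloor q^{d-1}/(3t^2)\rfloor$. For large $r$, there is a simple $\bF$-representable matroid with rank at most $r$ and $cr$ elements that has no $M(K_t)$ series minor.
\end{lemma}
\begin{proof}
We may assume that $c\ge2$. Take $cr$ independent uniform vectors in $\bF^r$; whp they form a simple matroid. The linear dependencies of a subdivision of $M(K_t)$ form a $d$-dimensional space. This space is supported on at most $r+d$ coordinates, which fall into $\binom t2$ classes of proportional ones. There are $O((\mathrm{e}cqt^2)^r)$ such spaces, and each consists of dependencies with probability $q^{-dr}$. So whp none does.
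\end{proof}

\section{Short circuits}\label{shortsection}

We use Hrushovski's coarse dimension \cite{hr}, as presented by Bays and Breuillard \cite[Section 2.1]{bb}. Take $N$-free sets $E_i$ of sizes $n_i\to\infty$. Let $V$ be a nonprincipal ultraproduct of their spans, and let $E^*\subseteq V$ consist of the nonzero multiples of vectors in the ultraproduct of the $E_i$. The dimension of an ultraproduct $X$ of finite sets $X_i$ is the ultralimit of $\log|X_i|/\log n_i$. For a tuple $a$ and a countable \emph{base} $B\subseteq V$, let $\delta(a/B)$ be the infimum of the dimensions of the $B$-definable sets containing $a$. One can choose a countable language, naming the vector space operations, $E^*$ and any other prescribed ultraproduct of sets, so that $\delta(a/B)$ depends only on the type of $(a,B)$ and the following hold.
\begin{itemize}
\item The quantity $\delta(a/B)$ is nonnegative, does not increase with $B$, and vanishes if $a$ is definable over $B$. Moreover $\delta(ab/B)=\delta(a/bB)+\delta(b/B)$.
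\item Each nonempty $B$-definable set $X$ contains an $a$ with $\delta(a/B)=\dim X$.
\item If $B\subseteq B'$, then some $a'$ has the type of $a$ over $B$ and satisfies $\delta(a'/B')=\delta(a/B)$. We call $a'$ a \emph{copy of $a$ over $B$, independent of $B'$}.
\end{itemize}
Thus $\delta$ obeys the usual rules for Shannon entropy. We suppress a fixed base, write $I(a;b)=\delta(a)-\delta(a/b)$, and use `independent' in the corresponding sense. We say $a$ is \emph{determined} by $b$ if $\delta(a/b)=0$.

Let $W$ be a finite subspace and $0\ne v\in W$. A \emph{$W$-path for $v$} is a tuple $(u_1,\dots,u_j)$ with $j\ge2$ and sum $v$, such that $\sum c_iu_i\in W$ only when all the $c_i$ are equal. Call $v$ \emph{robust} if it has a $W$-path with entries in $E^*$ for every finite $W\ni v$. Let $R$ consist of $E^*$ and the robust vectors. By $\aleph_1$-saturation, membership of $R$ depends only on type.

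Given finitely many vectors of $R$, we can replace those outside $E^*$ in turn by paths, each time including everything seen so far in $W$. This has two consequences. First, any finite set of pairwise nonparallel vectors in $R$ represents a series minor of some $E_i$, by Lemma~\ref{route}. Second, a vector is robust if it has $W$-paths with entries in $R$ for all $W$.

The \emph{code} of a tuple $(u_1,\dots,u_j)$ over $B$ is the subspace of all $c\in\bF^j$ for which $\sum c_iu_i$ is determined by $B$. It is spanned by its \emph{minimal} vectors, the nonzero ones of minimal support.

\begin{lemma}\label{minimal}
Let $u_1,\dots,u_j\in R$, and let $c$ be minimal in their code over $B$. If $v=\sum c_iu_i$ is nonzero, then $v\in R$.
\end{lemma}
\begin{proof}
We may assume that at least two $c_i$ are nonzero. Given $W$, take a copy of $(c_iu_i:c_i\ne0)$ over $Bv$ that is independent of $W$. By minimality, each combination of its entries with unequal coefficients has positive dimension over $BW$, so lies outside $W$. The copy is therefore a $W$-path for $v$.
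\end{proof}

\begin{lemma}\label{grid}
Let $\varphi_1,\dots,\varphi_s$ be vectors that are independent and of positive dimension over some base, with sum in $R$. Then $s\ne3$. If $N$ is graphic, then $s\ne2$.
\end{lemma}
\begin{proof}
For $i=1,\dots,s$ in turn, replace $\varphi_i$ by many independent copies over the base and the vectors currently in the other positions. We get $s$ large sets, with linearly independent union, such that every sum of one vector from each set is in $R$. For $s=2$ these sums represent a large complete bipartite graph, which has a subdivision of any given graph.

For $s=3$, call the sets $A_1,A_2,A_3$. Represent $N$ in the $\GF(p)$-span of the differences of vectors in $A_1$. Write an element of $N$ as a nonempty sum $\sum_{i=1}^k(a_i-a_i')$, with $a_i\ne a_i'$ in $A_1$. Take new vectors $b_1,\dots,b_k\in A_2$ and $c_1,\dots,c_k\in A_3$ for this element, put $c_{k+1}=c_1$, and express the element as
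\[\sum_{i=1}^k\big((a_i+b_i+c_i)-(a_i'+b_i+c_{i+1})\big).\]
These expressions satisfy Lemma~\ref{route} with $W=\spn A_1$. In both cases, $N$ is a series minor of some $E_i$.
\end{proof}

\begin{lemma}\label{shortgraph}
Let $N$ be graphic, and fix $g$ and $\eps>0$. Every sufficiently large $N$-free set $E$ has a subset of size at least $n^{1-\eps}$ and girth more than $g$.
\end{lemma}
\begin{proof}
Suppose that the $E_i$ are counterexamples. In each, take a maximal family of circuits of size at most $g$, no two sharing two elements. Consider the graph of pairs covered by this family. By maximality its stable sets have girth more than $g$, so by Tur\'an's theorem the family has $\Omega(n^{1+\eps})$ members. Name these families in the language. We obtain a zero-sum tuple $u$ in $E^*$, with $\delta(u)>1$, that is determined by any two of its entries. Hence no entry determines another.

Choose an entry $x$, and a nontrivial combination $w$ of the other entries that is determined by $x$, with as few terms as possible over all choices of $x$. It has at least two terms. Let $x'$ be one of them, and let $D$ be the tuple of the remaining terms, so $\sum D=w-x'$. Put $h=(x,w)$ and $h'=x'$. By minimality,
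\begin{equation}\label{nodet}
\text{no nontrivial combination of $D$ is determined by $h$, or by $h'$.}
\end{equation}
Build a sequence $h_0,D_1,h_1,\dots,D_L,h_L$ in which $(h_{i-1},D_i,h_i)$ has the type of $(h,D,h')$ for odd $i$ and of $(h',-D,h)$ for even $i$. Take each of these triples independent of the earlier terms over $h_{i-1}$. Then the terms before and after any $h_i$ are independent over $h_i$.

The sums $s_i=\sum D_i$ telescope, so the code of $(D_1,\dots,D_L)$ over $h_0h_L$ contains the all-ones vector. By (\ref{nodet}), $\delta(s_1\dots s_L)$ grows linearly with $L$. So for large $L$, the $s_i$ are not all determined by $h_0h_L$, and some minimal vector of the code meets two of the $D_i$. Cut the corresponding combination into $\varphi_1+\varphi_2$ at some $h_i$ between these two. The pieces are independent over $h_i$. Each has positive dimension over $h_i$, by (\ref{nodet}) applied to its block furthest from $h_i$. By Lemma~\ref{minimal} their sum is in $R$, contrary to Lemma~\ref{grid}.
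\end{proof}

For general $N$, we show that an $N$-free set has hardly more short circuits than a clique of the same size.

\begin{lemma}\label{shortall}
Fix $j$ and $\eps>0$. Every sufficiently large $N$-free set $E$ has at most $n^{j/2+\eps}$ circuits of size $j$.
\end{lemma}
\begin{proof}
Call a tuple $u$ in $R$ \emph{dense} over a base if
\[2\delta(u)-\delta\big(\textstyle\sum_i u_i\big)>\sum_i\delta(u_i).\]
A sequence of counterexamples gives a dense tuple with sum zero.

\begin{claim}
Over some base, there is a dense triple with sum zero.
\end{claim}
\begin{subproof}
If a dense zero-sum tuple is split into nonempty parts $u',u''$, and $v$ is the sum of $u'$, then $\delta(u'u'')\le\delta(u')+\delta(u'')-\delta(v)$. So one of the parts is dense.

Let $u$ be a shortest dense tuple over any base, and let $v$ be its sum. Then $u$ has length at least two, and $v\ne0$. Suppose that the code of $u$ over $v$ has a nonzero vector with proper support $S$. Let $w$ be the corresponding combination, and let $T$ be the complement of $S$. By minimality,
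\[2\delta(u_S)-\delta(w)\le\sum_{i\in S}\delta(u_i),\qquad 2\delta(u_T/u_S)-\delta(v/u_S)\le\sum_{i\in T}\delta(u_i).\]
Also $\delta(v)=\delta(w)+\delta(v/w)\ge\delta(w)+\delta(v/u_S)$. Together these say that $u$ is not dense. So the all-ones vector is minimal in the code, and $v\in R$ by Lemma~\ref{minimal}. Now $(u,-v)$ is a dense zero-sum tuple. If it had length at least four, we could split it into two parts shorter than $u$.
\end{subproof}

Let $u=(u_1,u_2,u_3)$ be this triple. Fix $\eta\in(0,1)$ so that $\Psi=(2-\eta)\delta(u)-\sum\delta(u_i)$ takes a positive value $\Psi_0$, and let $\zeta>0$ be small in terms of $\eta$ and $\Psi_0$. Enlarge the base so that $\Psi\ge\Psi_0$ is within $\zeta$ of its supremum over all enlargements. Then for every tuple $U$,
\begin{equation}\label{sdpi}
\sum_iI(u_i;U)\le(2-\eta)I(u;U)+\zeta.
\end{equation}
By saturation, the same holds for every copy of $u$. Since any two entries determine $u$, we also have $\delta(u_i/u_{i'})\ge\Psi_0$ for $i\ne i'$.

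For each $i$, build an \emph{arm} $u_i=v^i_0,v^i_1,\dots,v^i_L=y_i$. Here $(v^i_{h-1},v^i_h)$ has the type of $(u_i,-u_{i+1})$ for odd $h$ and of $(-u_{i+1},u_i)$ for even $h$, with indices modulo $3$. Take each $v^i_h$ independent of everything earlier over $v^i_{h-1}$. The \emph{steps} $v^i_h-v^i_{h-1}$ lie in $R$, and all $3L$ of them sum to $y_1+y_2+y_3$.

As $I(v^i_{h-1}v^i_h;y_i)=I(v^i_h;y_i)$, inequality (\ref{sdpi}) gives
\[I(v^i_{h-1};y_i)\le(1-\eta)I(v^i_h;y_i)+\zeta.\]
So $I(v^i_1;y_i)=O(\zeta)$ for large $L$, where implied constants depend only on $\eta$. Put $y=(y_1,y_2,y_3)$ and $G=(u,v^1_1,v^2_1,v^3_1)$. The $y_i$ are independent over $G$, so
\begin{equation}\label{far}
I(G;y)\le\sum_iI(G;y_i)=O(\zeta).
\end{equation}

The code of the steps over $y$ contains the all-ones vector, so it has a minimal vector that is nonzero on the first step of the first arm. Let $c_i$ be its coefficient on the first step of arm $i$, and let $\varphi_i$ be the contribution of arm $i$ to the corresponding combination.

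\begin{claim}
All three $c_i$ are nonzero.
\end{claim}
\begin{subproof}
Over $yv^i_0$, arm $i$ is independent of the other arms and $\varphi_1+\varphi_2+\varphi_3$ is determined. So $\varphi_i$ is determined by $yv^i_0$. Similarly, $\varphi_i-c_i(v^i_1-v^i_0)$ is determined by $yv^i_1$. Thus $\psi_i=\varphi_i+c_iu_i$ is determined both by $yv^i_0$ and by $yv^i_1$. Apply (\ref{sdpi}) to the first step of arm $i$, with $U=\psi_iy$. By (\ref{far}), this gives
\[2\delta(\psi_i/y)\le(2-\eta)\delta(\psi_i/y)+O(\zeta),\]
so $\delta(\psi_i/y)=O(\zeta)$. Hence $\sum c_iu_i=\sum\psi_i-\sum\varphi_i$ has dimension $O(\zeta)$ over $y$, and by (\ref{far}) also over the base. If $c_3=0$, then $\delta(u_1/u_2)=O(\zeta)<\Psi_0$, a contradiction. Likewise $c_2\ne0$.
\end{subproof}

The $\varphi_i$ are independent over $u$. Each has positive dimension over $u$, since the last step it uses has positive dimension over everything before that step. By Lemma~\ref{minimal} their sum is in $R$, contrary to Lemma~\ref{grid}.
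\end{proof}

\begin{corollary}\label{half}
Fix $g$ and $0<\eps<1/2$. Every sufficiently large $N$-free set $E$ has a subset of size at least $n^{1/2-\eps}$ and girth more than $g$. Consequently, $N$-free sets of rank $r$ have size $2^{o(r)}$.
\end{corollary}
\begin{proof}
Keep each element with probability $2n^{-1/2-\eps}$. By Lemma~\ref{shortall}, whp no circuit of size at most $g$ survives. Taking $g=2j$ and counting sums gives $\binom{\lfloor n^{1/3}\rfloor}{j}\le q^r$ for each fixed $j$ and large $n$.
\end{proof}

\section{Pins}\label{pinsection}

\emph{Pins} of a random word $Y$ are elements chosen independently and uniformly from its support. Conditioning on a few pins may force other elements into $Y$. The next lemma controls these elements.

\begin{lemma}\label{pins}
Let $0<\eta\le1$, let $C=\lceil9/\eta\rceil$, and fix $m\ge1$. There exists $\xi>0$ as follows. Let $Y$ be an $n^{-\eta}$-spread word of constant size $k$. Call $(a_1,\dots,a_m)\in E^m$ \emph{good} if there are words $K_J$ and events $A_J$, for $J\subseteq[m]$, such that
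\begin{enumerate}[(i)]
\item $K_J\preceq K_{J'}$ for $J\subseteq J'$, $|K_{[m]}|\le Cm$, and $a_i\in K_J$ if and only if $i\in J$;
\item $\Pr[A_J]\ge n^{-m-2}$, $K_J\preceq Y$ on $A_J$, and $\Pr[e\in Y\mid A_J]\le n^{-\xi}$ for $e\notin K_J$.
\end{enumerate}
Then $m$ pins of $Y$ form a good tuple with probability $1-o(1)-O(1/k)$.
\end{lemma}
\begin{proof}
Let $\Pr_J$ denote conditioning on the pins $a_i$ with $i\in J$; equivalently, on $Y$ containing them. Tuples of pins that have probability below $n^{-m-1}$ have total probability at most $1/n$. We discard them, so $\Pr_J\le n^{m+1}\Pr$ for all $J$. For any set $P$ of size $O(n^{\eta/2})$, the spread then gives
\begin{equation}\label{few}
\Pr\nolimits_J[|Y\cap P|\ge Cm]\le n^{m+1}(q|P|n^{-\eta})^{Cm}\le1/n,
\end{equation}
and so $\bE_J|Y\cap P|\le Cm+1$.

Put $\xi_s=\frac\eta4(3Cm)^{-s}$ and $P^s_J=\{e:\Pr_J[e\in Y]\ge n^{-\xi_s}\}$. The last bound shows that $P^s_J$ has no subset of size $\lceil n^{\eta/2}\rceil$, and then that $|P^s_J|=O(n^{\xi_s})$. Let $Q^s_J=\bigcup_{I\subseteq J}P^s_I$, and let $K^s_J$ be the restriction of $Y$ to $Q^s_J$. By (\ref{few}), whp $|K^0_{[m]}|<Cm$. The words $K^s_J$ shrink as $s$ grows, so for some $s\le2^mCm$ we have $K^s_J=K^{s+1}_J$ for all $J$. Let $K_J$ be this common value, and let $A_J$ be the event that $Y$ restricts to $K_J$ on $Q^s_J$.

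Given $s$, $J$ and the pins in $J$, there are $O(n^{\xi_s/3})$ words of size at most $Cm$ on $Q^{s+1}_J$. By a union bound, whp the restriction of $Y$ to $Q^s_J$ is not such a word of $\Pr_J$-probability below $n^{-\xi_s/2}$. So whp $\Pr_J[A_J]\ge n^{-\xi_s/2}$. This gives (ii), with $\xi=\xi_{2^mCm}/2$.

Finally, $a_i\in K_J$ for $i\in J$. For $i\notin J$, the pin $a_i$ is uniform in $Y$ given $Y$ and $K^0_J$, so lies in $K^0_J$ with probability at most $Cm/k+o(1)$.
\end{proof}

\begin{lemma}\label{medium}
For each $0<\eps<1$ there exist $g$ and $\beta>0$ such that every sufficiently large $N$-free set $E$ of girth at least $g$ has a subset of size at least $n^{1-\eps}$ and girth at least $n^\beta$.
\end{lemma}
\begin{proof}
Take $C$ from Lemma~\ref{pins} with $\eta=\eps/8$. By Corollary~\ref{half}, we can fix $m$ so that no $N$-free set of rank at most $Cm+1$ has $(2^m-1)/q$ or more elements. Let $\xi$ be given by Lemma~\ref{pins}. Choose $A$ so that
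\begin{equation}\label{chooseA}
q(3q/x)^{2^m}x^A\le\tfrac12\qquad\text{for }0<x\le1-1/q.
\end{equation}
Let $\beta=\min(\eps/(4A),\xi/2)$, and let $g=4h$ for a sufficiently large constant $h$. Put $\theta=n^{\eps/4}$ and $f(j)=\theta^{\max(j-h,0)}j^{Aj}$.

Suppose first that $\Phi_1(j)\le f(j)$ for all $j\le n^\beta$. Then there are at most $n^{\eps j/2}$ circuits of each such size, so a random subset of density $2n^{-\eps}$ works whp.

Otherwise, let $k\le n^\beta$ be least with $\Phi_1(k)>f(k)$. By the girth, $k\ge2h$. Let $Y$ be uniform among $\Phi_1(k)$ words of size $k$ with a common sum $v$. Then
\[\Pr[z\preceq Y]\le f(k-|z|)/f(k)\le\theta^{-|z|/2},\]
so Lemma~\ref{pins} gives a good tuple. Independently for each $J$, sample $Y_J$ from $Y$ conditioned on $A_J$, and put $y_J=Y_J-K_J$. Let $W$ be spanned by $v$ and the elements of $K_{[m]}$. The $2^m$ sums $\partial y_J$ lie in $W$, and are distinct by the girth. We show that Lemma~\ref{route} applies whp, which contradicts the choice of $m$.

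At most one word of size below $2h$ has sum $v$. Since $kn^{-\xi}\to0$, whp the $y_J$ are disjoint from each other, from $K_{[m]}$, and from this word. In that case, every nonzero word on $\bigcup y_J$ with sum in $W$ has size at least $2h-Cm$.

Suppose that such a word $z=\sum z_J$, with $z_J$ on $y_J$, is not a combination of the $y_J$. By subtracting multiples of the $y_J$, we may assume that each $|z_J|\le(1-1/q)k$. Let $J$ maximize $j=|z_J|$, so $j\ge(2h-Cm)/2^m$. Given $j$ and the words $Y_{J'}$ with $J'\ne J$, there are at most $q^{Cm+1}(3qk/j)^{2^mj}$ possibilities for $\partial z_J$.

For each possibility, we can specify $Y_J$ by choosing $z_J$, then the coefficients of $Y_J$ on $z_J$, and then the rest of $Y_J$, whose sum is known. This gives at most $q^jf(j)f(k-j)$ choices, each of probability at most $n^{m+2}/f(k)$. Moreover
\[f(j)f(k-j)/f(k)\le\theta^{-\min(j,k-j,h)}(j/k)^{Aj}.\]
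Sum over $J$ and $j$ using (\ref{chooseA}). The probability that $z$ exists is $O(n^{m+2}\theta^{-h'})$, where $h'=\min((2h-Cm)/2^m,2h/q)$. This tends to zero if $h$ is large.
\end{proof}

\begin{corollary}\label{poly}
There exists $A_0$ such that every $N$-free set of rank $r\ge2$ has at most $r^{A_0}$ elements.
\end{corollary}
\begin{proof}
By Corollary~\ref{half} and Lemma~\ref{medium}, a large $N$-free set has a subset whose size and girth are both $n^{\Omega(1)}$. Hence $r\ge n^{\Omega(1)}$.
\end{proof}

\section{Building Scaffolds}\label{buildsection}

\begin{definition}
Fix $\sigma\in(0,1)$ and $C\ge1$. An \emph{$(m,T)$-scaffold} in $E$, with parameters $(\sigma,C)$, consists of
\begin{itemize}
\item words $K_J$, for $J\subseteq[m]$, with distinct sums $x_J$, such that $|K_{[m]}|\le Cm$ and $K_J\preceq K_{J'}$ whenever $J\subseteq J'$;
\item disjoint sets $Z_1,\dots,Z_L$, called \emph{levels}, where $L=2^mT$, together with positive numbers $k_l\ge|Z_l|$;
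\item a word $y_l$ on each $Z_l$, such that $\partial y_1,\dots,\partial y_L$ runs periodically through the $x_J$.
\end{itemize}
Let $W$ be the span of the elements of $K_{[m]}$. A \emph{relation} is a word on $\bigcup Z_l$ with sum in $W$. The \emph{weight} of a word $z$ on level $l$ is $|z\cap Z_l|/k_l$. We require the following.
\begin{enumerate}
\item[(S1)] Every nonzero relation has weight at least $\sigma$ on some level.
\item[(S2)] For each $l$, a relation with weight below $\sigma$ on all the levels $l,\dots,L$ has weight below $\sigma/2$ on all of them.
\end{enumerate}
\end{definition}

We will find scaffolds with $m$ and $T$ arbitrarily large while $\sigma$ and $C$ stay fixed. Fix $a\in(0,1)$, and call $\lambda$ \emph{$\kappa$-safe} if $\Phi_\lambda(j)\le(j/\kappa)^{aj}$ for $1\le j\le\kappa$. The first lemma produces a spread word when safety cannot be extended. Its entropy argument is the one known as correlation rounding; see \cite{rt}.

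\begin{lemma}\label{smooth}
Fix $m$ and $\eta>0$, and let $n$ be large and $\kappa\ge n^\eta$. Suppose that $\lambda$ is $\kappa$-safe and that $\Phi_\lambda(j)>1$ for some $j\le2\kappa$. Then there is a homogeneous $2\lambda$-spread word $Y$ with $\kappa/2\le|Y|\le2\kappa$, such that the law of $m$ pins of $Y$ is within $o(1)$ of the product of its marginals in total variation.
\end{lemma}
\begin{proof}
Let $\cF$ be the set of words counted by $\Phi_\lambda(j)$. Choose $z$ to maximize $w(z)=\sum\{\lambda^{y-z}:y\in\cF,\ z\preceq y\}$, and let $Y$ equal $y-z$ with probability $\lambda^{y-z}/w(z)$. This word is homogeneous, and is $\lambda$-spread by maximality. Since $w(z)>1$, safety gives $|Y|>\kappa$.

Suppose that the total variation distance exceeds $(\log n)^{-1/4}$. By Pinsker's inequality and symmetry, conditioning on $m-1$ pins lowers the entropy of a further pin by $\Omega((\log n)^{-1/2})$ on average. So some value of these pins, of probability at least $n^{-m}$, gives such a decrease. Condition on this value, and apply Lemma~\ref{kernel} with $\zeta=(\log n)^{-2}$. By concavity of entropy, some class retains the decrease up to an error $n^{-\Omega(1)}$. Removing its kernel, which has size $O(\log^3n)$, costs a further $n^{-\Omega(1)}$. Replace $Y$ by the resulting homogeneous word.

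This can happen only $O(\log^{3/2}n)$ times. In total, the spread changes by a factor $1+o(1)$ and the size changes by $o(\kappa)$.
\end{proof}

Independent samples of our words will usually overlap. The next lemma makes them disjoint while changing their joint law very little.

\begin{lemma}\label{disjoint}
Fix $s$ and $\eta>0$. Let $n$ be large, let $n^\eta\le k\le n$, and put $j_0=k/(\log n)^{4/a}$. Suppose that $E$ has girth at least $n^\eta$, that $\lambda\le n^{-\eta}$, and that $\Phi_\lambda(j)\le(O(j/k))^{aj}$ for $j\le j_0$. Let $X_1,\dots,X_s$ be independent random words of size at most $k$, such that
\begin{itemize}
\item $\Pr[z\preceq X_i]\le n^{O(1)}\lambda^z$ for all $i$ and $z$;
\item for each $e$, at most one $i$ has $\Pr[e\in X_i]>n^{-\eta}$.
\end{itemize}
If $\cB$ is an event of probability at most $2^{-j_0/3}$, then there is an outcome outside $\cB$ in which the $X_i$ are disjoint and their union has girth more than $j_0$.
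\end{lemma}
\begin{proof}
Apply Lemma~\ref{kernel} with $\zeta=1$, and reveal the class of each $X_i$. The kernels have size $O(\log n)$, so by the second hypothesis they are disjoint whp. By Markov's inequality, we can fix classes with disjoint kernels for which $\cB$ has conditional probability at most $2^{1-j_0/3}$. Let $D$ be the union of the kernels. Let $P_i$ be $X_i$ minus its kernel, so $P_i$ is $2\lambda$-spread.

Put $\theta=\lambda\log^3n$. Choose disjoint random sets $A_1,\dots,A_s$ by placing each $e$ independently in $A_i$ with probability $\theta(e)$. If we condition $P_i$ on a set of values of probability at least $1/\log n$, it remains $(2\lambda\log n)$-spread. By $\Omega(\log n)$ independent applications of Theorem~\ref{spread}, the set $A_i$ contains one of these values with probability at least $1-1/\log n$. By the weighted form of Hall's theorem \cite{strassen}, there is therefore a coupling of $A_i$ and $P_i$ in which $P_i\subseteq A_i$ whp. Given all the sets, sample the $P_i$ independently, each by its own coupling.

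Each $P_i$ now has the correct law, but they are no longer independent. To measure this, fix $i$. The sets $A_{i'}$ with $i'\ne i$ can be generated from $Q$ and $A_i\cap Q$, where $Q$ is an independent random set that includes $e$ with probability $(s-1)\theta(e)/(1-\theta(e))$. Order $E$, and let $b_e$ indicate that $e\in A_i$. In the next display, $I$ and $H$ are Shannon information and entropy. As the $b_e$ are independent, $I(P_i;b_e\mid b_S)$ increases with $S\subseteq E-e$. Hence
\begin{align*}
I(P_i;P_1\dots P_{i-1})&\le I(P_i;A_i\cap Q\mid Q)\le\sum_e\Pr[e\in Q]\,I(P_i;b_e\mid b_{<e})\\
&\le\max_e\Pr[e\in Q]\cdot H(P_i)=O(kn^{-\eta}\log^4n)=o(j_0).
\end{align*}
So the joint law has relative entropy $o(j_0)$ with respect to the product law. It follows that $\cB$ has probability $o(1)$ under the joint law.

Whp no $A_i$ meets $D$, and then the $X_i$ are disjoint and lie in $D\cup\bigcup A_i$. A circuit of size at most $j_0$ in this set gives a word on $\bigcup A_i$ of size $j\in[n^\eta/2,j_0]$, whose sum is one of the $n^{O(1)}$ vectors in $\spn D$. The expected number of such words is at most
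\[n^{O(1)}\sum_j(s\log^3n)^j\Phi_\lambda(j)\le n^{O(1)}\sum_j(O(1/\log n))^j=o(1).\qedhere\]
\end{proof}

\begin{lemma}\label{build}
For each $0<\eps<1$ there exist $\sigma$ and $C$ such that the following holds for all $m$, $T$ and $\beta>0$. If $n$ is sufficiently large, and $E$ has rank $r\le n^{1-\eps}$ and girth at least $n^\beta$, then $E$ has an $(m,T)$-scaffold with parameters $(\sigma,C)$.
\end{lemma}
\begin{proof}
Let $a=\eps/8$, and take $C$ from Lemma~\ref{pins} with $\eta=\eps/3$. Choose $\sigma\le1/24$ with $16q(8\sigma)^{a/2}\le1/2$. Choose $\Lambda\ge10$ with $\Lambda^a\ge2$ and $\Lambda^{2a\sigma}\ge q^5$. Put $L=2^mT$. Then choose constants $L_0$, $1/\gamma$, $D$ and $S$ in this order, each sufficiently large in terms of everything before it.

Let $\Theta$ be the maximum of $\Phi_{\pi^a}(j)^{1/j}/j^{2a}$ over all $1\le j\le r$ and all probability vectors $\pi$ on $E$, where $\pi^a$ is the pointwise power. Fix a maximizer $(k,\pi)$, and put $x=\pi^a/(\Theta k^{2a})$. At least $\binom nr/q^r\ge(n^\eps/q)^r$ words of size $r$ share a sum, so the uniform vector shows that $\Theta\ge n^{\eps/2}$. Hence $x\le n^{-\eps/2}$, and $k\ge n^\beta/2$ by the girth. Also $\Phi_x(j)\le(j/k)^{2aj}$ for $j\le k$, with equality at $k$.

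\begin{claim}\label{jensen}
For every $u:E\to\mathbb R$, we have $\Phi_{2^ux}(k)\ge2^{k\sum_e\pi(e)u(e)}$.
\end{claim}
\begin{subproof}
Let $Y$ equal $y$ with probability $x^y$, where $y$ ranges over the words counted by $\Phi_x(k)$. The Lagrange condition for $\pi$ says that $\Pr[e\in Y]$ is proportional to $\pi(e)$, so it equals $k\pi(e)$. Now apply Jensen's inequality to $\bE\,2^{\sum_{e\in Y}u(e)}$.
\end{subproof}

\begin{claim}\label{ui}
Let $Y$ be homogeneous and $2^{2aS+1}x$-spread, with $1\le|Y|\le k$. If a pin of $Y$ lies in $B$ with probability at least $\gamma$, then $\pi(B)\ge2^{-(2aS+2)/(a\gamma)}$.
\end{claim}
\begin{subproof}
Clearly $\pi(B)>0$. Apply the definition of $\Theta$ to the average of $\pi$ and $\pi(\cdot\mid B)$. This gives $\sum_yx^y\pi(B)^{-a|y\cap B|}\le2^{a|Y|}$, where $y$ ranges over the values of $Y$. Thus $\bE\,\pi(B)^{-a|Y\cap B|}\le2^{(2aS+2)|Y|}$, and Jensen's inequality gives the claim.
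\end{subproof}

We now run a process with stages $\kappa=2^{-S}k,\,2^{1-S}k,\dots,k/2$. It maintains a function $\lambda$ that is $\kappa$-safe throughout stage $\kappa$, starting from $\lambda=2^{2aS}x$. Within a stage, we repeat the following step while $\Phi_\lambda(j)>1$ for some $j\le2\kappa$.
\begin{quote}
Take $Y$ from Lemma~\ref{smooth}, and let $\varphi$ be the law of a pin of $Y$. Let $H$ be the set of elements at which $\lambda$ has been halved $D$ times in this stage. If $\varphi(H)\ge1-2\gamma$, the process \emph{halts}. Otherwise, halve $\lambda$ on $B=\{e\notin H:\varphi(e)\ge\gamma\pi(e)\}$.
\end{quote}
When no such $j$ remains, multiply $\lambda$ by $2^{-a}$, which makes it $2\kappa$-safe, and end the stage. Each set $B$ has $\varphi(B)\ge\gamma$, and the numbers $\pi(B)$ in one stage sum to at most $D$. So by \ref{ui}, the total number of steps is bounded independently of $n$.

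\begin{claim}\label{cases}
There are $\kappa_l$-safe functions $\lambda_1\ge\dots\ge\lambda_{L_0}$, arising in the process at stages $\kappa_l$, and homogeneous $4\lambda_l$-spread words $Y_l$ with $\kappa_l/2\le|Y_l|\le2\kappa_l$, such that a single $m$-tuple is good for every $Y_l$. Moreover, one of the following holds.
\begin{enumerate}
\item[(A)] All $\kappa_l$ equal one value $\kappa$. There are a $\kappa$-safe $\lambda_0\ge\lambda_1$ and a set $H$ such that $\lambda_1\le2^{-D}\lambda_0$ on $H$, and $|Y_l\setminus H|\le8\gamma\kappa$ always.
\item[(B)] For all $l$, we have $\kappa_{l+1}\ge\Lambda\kappa_l$ and $\lambda_{l+1}\le\lambda_l/2$.
\end{enumerate}
\end{claim}
\begin{subproof}
Note that $4\lambda\le n^{-\eps/3}$ throughout. If the process halts, condition the last $Y$ on $|Y\setminus H|\le4\gamma|Y|$, an event of probability at least $1/2$. Use this word for every $l$, and let $\lambda_0$ be the function at the start of the stage. Lemma~\ref{pins} gives a good tuple, so (A) holds.

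Otherwise the process ends with a $k$-safe function $2^{aS-u}x$, where $u(e)\le DS$ counts the halvings at $e$. By \ref{jensen}, the $\pi$-average of $u$ is at least $aS$. So the elements with $u\ge aS/2$ have $\pi$-measure at least $a/(2D)$. Each of them is halved in at least $aS/(2D)$ stages, and hence in $L_0$ stages whose successive ratios are at least $\Lambda$.

There are boundedly many steps, so some $L_0$ steps in such stages have sets $B$ whose intersection $B^*$ satisfies $\pi(B^*)=\Omega(1)$. Use the words of these steps; then (B) holds. The law $\pi(\cdot\mid B^*)^m$ is at most a constant times $\varphi^m$ for each of them. By Lemmas~\ref{smooth} and~\ref{pins}, a tuple drawn from this law is whp good for all of them.
\end{subproof}

Let $K^l_J$ and $A^l_J$ witness goodness for $Y_l$. By the sunflower lemma \cite{er} and the pigeonhole principle, we can keep $L$ indices, renumbered $1,\dots,L$, with two properties. First, the supports of the $K^l_{[m]}$ pairwise meet in one set $K$. Second, the restriction $K_J$ of $K^l_J$ to $K$ does not depend on $l$. The good tuple lies in $K$, so the $K_J$ are distinct. By the girth, so are their sums.

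Label the indices periodically by the sets $J$. For $l$ with label $J$, let $X_l$ be a sample of $Y_l$, and let $X_l'$ be a sample of $Y_l-K_J$ conditioned on $A^l_J$. Take all these samples independently. Put
\[y_l=X_l-X_l',\qquad Z_l=X_l\cup X_l',\qquad k_l=4\kappa_l.\]
Since $Y_l$ is homogeneous, $\partial y_l=\partial K_J$.

The words $X_l$ and $X_l'$, together with the constant word $K_{[m]}$, satisfy the hypotheses of Lemma~\ref{disjoint} for $4\lambda_1$ and some small $\eta$. (For the constant word, use $\Pr[K_{[m]}\preceq Y_1]\ge n^{-m-2}$.) So we can avoid any event of probability $n^{O(1)}2^{-j_0/2}$, while making all these words disjoint and ensuring that
\begin{equation}\label{noshort}
\text{every nonzero relation has size at least $j_0/2$.}
\end{equation}
It remains to choose this event. We use the fact that a fixed word $z$ is on $\bigcup_{l\in I}Z_l$ with probability at most $n^{O(1)}(8q\sum_{l\in I}\lambda_l)^z$.

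In case (A), we exclude two kinds of relation. The first has $j\in[32\gamma\kappa,\kappa]$ elements on some level. At least $j/2$ of these are in $H$, and given the other levels there are at most $q^{5L\kappa}$ possibilities for the sum of this part. For each $j$, the probability is at most
\[n^{O(1)}q^{5L\kappa}(8q2^{-D/2})^j\Phi_{\lambda_0}(j)\le n^{O(1)}2^{-j}.\]
The second kind has total size $j\in[j_0/2,32\gamma L\kappa]$. For each $j$, the probability is at most $n^{O(1)}(8qL(32\gamma L)^a)^j\le n^{O(1)}2^{-j}$. Once both kinds are excluded, any weight below $\sigma$ is below $8\gamma<\sigma/2$, which gives (S2). With (\ref{noshort}), it also gives (S1).

In case (B), let $j_l$ be the number of elements of a relation on the levels $l,\dots,L$. We exclude relations with $j_l\in[4\sigma\kappa_{l-1},8\sigma\kappa_l]$ for some $l\ge2$, or with $j_1\in[j_0/2,8\sigma\kappa_1]$. For $l\ge2$, the levels below $l$ span at most $q^{5\kappa_{l-1}}$ vectors together with $W$. So the probability for a given value $j_l=j$ is at most
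\[n^{O(1)}q^{5\kappa_{l-1}}\big(16q(j/\kappa_l)^a\big)^j\le n^{O(1)}2^{-j}q^{5\kappa_{l-1}}(j/\kappa_l)^{aj/2}\le n^{O(1)}2^{-j}.\]
The last inequality holds because $(j/\kappa_l)^j$ decreases on this range, and so is at most $\Lambda^{-4\sigma\kappa_{l-1}}$. For $l=1$ the same bound holds, since $|W|=O(1)$.

Now suppose that a relation has weight below $\sigma$ on the levels $l,\dots,L$. Work downwards from $j_{L+1}=0$. If $i\ge l$ and $j_{i+1}<4\sigma\kappa_i$, then $j_i<8\sigma\kappa_i$. For $i\ge2$ this forces $j_i<4\sigma\kappa_{i-1}$, so the weight on level $i$ is below $\sigma/\Lambda$. For $i=1$ it forces $j_1<j_0/2$, so the relation is zero by (\ref{noshort}). This proves (S1) and (S2).
\end{proof}

\section{Exploiting Scaffolds}\label{exploitsection}

We first strengthen Corollary~\ref{poly} so that it tolerates a linear number of unwanted dependencies.

\begin{lemma}\label{count}
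For each integer $D\ge1$ there exists $A$ as follows. Let $U$ be a subspace of dimension at most $u$, where $u\ge2$. Let $Z_1,\dots,Z_t$ be disjoint subsets of an $N$-free set, and let $x_i\in U\cap\spn Z_i$ be distinct vectors. If the words on $\bigcup Z_i$ with sum in $U$ form a space of dimension at most $Dt$, then $t\le u^A$.
\end{lemma}
\begin{proof}
We may assume that $t$ is large. Order the sets randomly, and let $\nu_i$ be the expected increase in nullity modulo $U$ when the $i$th set is added. By supermodularity the $\nu_i$ are nondecreasing, so $\nu_i\le2D$ for $i\le t/2$. Put $s=\lfloor t^{1/3}\rfloor$, and choose $i\le t/2-s$ with $\nu_{i+s}-\nu_{i+1}=O(s/t)$. Let $U'$ be spanned by $U$ and the first $i$ sets.

Modulo $U'$, the nullity of the union of the next $s$ sets exceeds the sum of their nullities by $O(s^2/t)$ on average, and that sum has average at most $2Ds$. So in some outcome these sets are skew modulo $U'$, and at least $s/2$ of them have nullity at most $8D$ modulo $U'$. Keep only those. For each, $V_i=U'\cap\spn Z_i$ has dimension at most $8D$.

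We define subspaces $U=U_0\subseteq U_1\subseteq\dots\subseteq U'$. Given $U_h$, call a nonzero word \emph{minimal} if its sum is in $U_h$ and its support is minimal subject to this. Choose a maximal set $I$ of indices, with a minimal word $y_i$ on $Z_i$ for each $i\in I$, such that the $V_i$ are skew modulo $U_h$ and the $\partial y_i$ are nonzero and pairwise nonparallel. Put $U_{h+1}=U_h+\sum_{i\in I}V_i$.

Suppose that $z=\sum_{i\in I}z_i$ has sum in $U_h$, where $z_i$ is on $y_i$. The two skewness conditions give first $\partial z_i\in V_i$ and then $\partial z_i\in U_h$. So $z_i$ is a multiple of $y_i$. By Lemma~\ref{route} and Corollary~\ref{poly}, $|I|$ is at most polynomial in $\dim U_h$, and hence so is $\dim U_{h+1}$.

Consider $i\notin I$ with $V_i\cap U_{h+1}=V_i\cap U_h$. By the maximality of $I$, the sum of every minimal word on $Z_i$ is a multiple of one of the chosen sums. The sums of minimal words span $V_i\cap U_h$, so $x_i$ is a combination of at most $8D$ chosen sums. There are at most $(q|I|+1)^{8D}$ such $i$. Thus in each of the first $8D+1$ rounds, $\dim(V_i\cap U_h)$ increases for all but $u^{O(1)}$ indices. It cannot increase in all these rounds, so $s/2\le u^{O(1)}$.
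\end{proof}

\begin{lemma}\label{exploit}
For all $\sigma$ and $C$, there exist $m$ and $T$ such that no $N$-free set has an $(m,T)$-scaffold with parameters $(\sigma,C)$.
\end{lemma}
\begin{proof}
Suppose not. All scaffolds below have these parameters and lie in $N$-free sets.

Put $\tau=1-q^{-2}$. Among any $q+1$ words, some two differ on at most a proportion $\tau$ of a given set. So by Ramsey's theorem, there is a function $f$ such that
\begin{equation}\label{close}
\begin{gathered}
\text{given $b$ sets and $f(b)$ words, some two of the words}\\
\text{differ on at most a proportion $\tau$ of each of the sets.}
\end{gathered}
\end{equation}

For $X\subseteq\bigcup Z_l$, let $\cR_l(X)$ be the set of relations on $X$ with weight below $\sigma$ on every level above $l$. By (S2) this is a subspace, and by (S1) we have $\cR_0(X)=0$. The \emph{load} of level $l$ in $X$ is the dimension of $\cR_l(X)/\cR_{l-1}(X)$. The loads add up to the dimension of the space of relations on $X$. They do not increase when $X$ shrinks, and the load of $l$ is zero if $|X\cap Z_l|<\sigma k_l$.

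Let $\mu$ be the law of a subset of $[m]$ obtained by choosing its size uniformly, and then the set uniformly. A \emph{system} in a scaffold consists of a family $\cJ$ of subsets of $[m]$, a set of \emph{frozen} levels, and a sequence of words on $\bigcup Z_l$, called \emph{blocks}. Each block must use only levels above those used by earlier blocks, and the sums of the blocks must run periodically through $(x_J:J\in\cJ)$. The system has \emph{type} $(\rho,s;b,d,\alpha;t)$ if
\begin{itemize}
\item $\mu(\cJ)\ge\alpha$, and each block uses at most $b$ levels;
\item each block has weight at most $\rho$ on every unfrozen level;
\item each block has total weight at most $s$ on its \emph{heavy} levels, meaning the unfrozen levels on which its weight exceeds $\tau\rho$;
\item each frozen level has load at most $d$ in every union of at most $t$ blocks.
\end{itemize}
Call $(\rho,s)$ \emph{attainable} if there exist $b$, $d$ and $\alpha>0$ such that, for every $t$, there are arbitrarily large $m$ admitting arbitrarily long systems of this type. The words $y_l$, with no levels frozen, show that $(1,1)$ is attainable.

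\begin{claim}\label{descent}
If $(\rho,s)$ is attainable and $\rho\ge\sigma$, then either $(\rho,s-\sigma/q)$ is attainable, or $(\tau\rho,s')$ is attainable for some $s'$.
\end{claim}
\begin{subproof}
Let $b,d,\alpha$ witness $(\rho,s)$, and assume that the first outcome fails. Choose $d'\ge d$ with $q^{d'}\ge f(b)$. Fix $t$. We will find systems of type $(\tau\rho,b;b,d',\alpha/2;t)$.

By assumption there is a $t_1$ such that, for each large $m$, the systems of type $(\rho,s-\sigma/q;2tb,d,\alpha/2;t_1)$ have bounded length. Take an arbitrarily large $m$ admitting arbitrarily long systems of type $(\rho,s;b,d,\alpha;2tt_1)$. Cut such a system into very many, very long intervals.

An \emph{improvement} for $J$ is a word with sum $x_J$ on the union of at most $2t$ blocks, which has weight at most $\rho$ on each unfrozen level and total weight at most $s-\sigma/q$ on its heavy levels. Suppose that, in every interval, the sets $J\in\cJ$ with an improvement inside the interval have measure at least $\alpha/2$. Many intervals give the same family of such sets. Taking one suitable improvement from each of these intervals gives a system that is too long. So in some interval, the family $\cJ'$ of sets in $\cJ$ with no improvement has measure at least $\alpha/2$. Keep only the blocks for $\cJ'$ in this interval.

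Let $\cF$ be a set of fewer than $t$ blocks. An \emph{obstruction} for $\cF$ is a nonempty set $\cH$ of at most $t-|\cF|$ blocks, all later than those of $\cF$, such that some heavy level $l$ of its first block $y$ has load at least $d'$ in the union of $\cF\cup\cH$.

Given an obstruction, choose $f(b)$ members of $\cR_l$ that are distinct modulo $\cR_{l-1}$. Apply (\ref{close}) to them and to the sets $y\cap Z_i$, and take the difference of the two words found. This is a relation $z$ on $\cF\cup\cH$ with weight at least $\sigma$ on level $l$. Its weight is at most $\tau\rho$ on each unfrozen level of $y$. By (S2), its weight is below $\sigma/2\le\tau\rho$ on each level of the other blocks of $\cH$.

Suppose that $\cF$ has $q^{Cm}f(bt)$ disjoint obstructions. By (\ref{close}), two of them give relations $z,z'$ with the same sum, such that $z-z'$ has weight at most $\tau\rho$ on each unfrozen level used by $\cF$. Let $y$ and $l$ belong to the obstruction giving $z$. Choose $c\in\bF$ so that $cz$ cancels $y$ on at least a proportion $1/q$ of $z\cap Z_l$. The word $y+c(z-z')$ has the same sum as $y$. On the levels of $y$ its support lies within that of $y$, and its weight on level $l$ is smaller by at least $\sigma/q$. It has no other heavy levels. So it is an improvement, a contradiction.

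Hence, for each $\cF$, some set of at most $tq^{Cm}f(bt)$ blocks meets every obstruction. Now select blocks greedily in increasing order, running periodically through $\cJ'$. At each step, avoid these sets for all $\cF$ consisting of blocks already selected. If the interval is long enough, we obtain any prescribed number of periods. The selected blocks include no set $\cF$ together with an obstruction for it. Freezing their heavy levels gives the required system.
\end{subproof}

No pair with $s<0$ is attainable. So repeated use of \ref{descent} gives an attainable pair with $\rho<\sigma$. Let $b,d,\alpha$ witness it. Take $h$ large and $t=2^h$, and take a corresponding system with $m$ much larger than $h$. Unfrozen levels now have load zero. So the relations on any $t'\le t$ blocks form a space of dimension at most $bdt'$.

Order $[m]$ randomly, and choose $i$ uniformly from $\{0,\dots,m-h\}$. Let $J_0$ consist of the first $i$ elements, and $I$ of the next $h$. For a uniform subset $I'$ of $I$, the law of $J_0\cup I'$ is within $O(h/m)$ of $\mu$ in total variation. So with probability at least $\alpha/4$, at least $\alpha2^h/4$ of the sets $J_0\cup I'$ belong to $\cJ$. By telescoping,
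\[\bE\big(|K_{J_0\cup I}|-|K_{J_0}|\big)\le\frac{hCm}{m-h+1}\le2Ch.\]
By Markov's inequality, we can also arrange that $|K_{J_0\cup I}|-|K_{J_0}|\le9Ch/\alpha$.

The vectors $x_{J_0\cup I'}$ then lie in a subspace $U\subseteq W$ of dimension at most $9Ch/\alpha+1$. Apply Lemma~\ref{count} to one block for each of these sets in $\cJ$. We get $\alpha2^h/4\le(9Ch/\alpha+1)^A$, where $A$ does not depend on $h$. This is false for large $h$.
\end{proof}

We can now prove Theorem~\ref{maingirth}, in the following equivalent form.

\begin{theorem}\label{girthtech}
For each $0<\eps<1$ there exists $g$ such that every $N$-free set $E$ of rank $r$ and girth at least $g$ satisfies $n\le r^{1+\eps}$.
\end{theorem}
\begin{proof}
Take $g$ and $\beta$ from Lemma~\ref{medium} for $\eps/4$. Suppose that there are arbitrarily large counterexamples. Each has $r\le n^{1-\eps/2}$. By Lemma~\ref{medium}, it has a subset of size $n'\ge n^{1-\eps/4}$ with girth at least $(n')^\beta$ and rank at most $(n')^{1-\eps/4}$. By Lemma~\ref{build}, these subsets provide $(m,T)$-scaffolds with fixed parameters for all $m$ and $T$, contrary to Lemma~\ref{exploit}.

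So the counterexamples have bounded size. Increase $g$ beyond this bound. A counterexample would now be independent, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{maingraph}, \ref{mainall} and~\ref{maingrowth}]
Let $\eps'>0$ be small, and take $g$ from Theorem~\ref{girthtech} for $\eps'$. Let $E$ be a large $N$-free set of rank $r$. Corollary~\ref{half} and Theorem~\ref{girthtech} give $n^{1/2-\eps'}\le r^{1+\eps'}$, which proves Theorem~\ref{mainall}. If $N$ is graphic, then Lemma~\ref{shortgraph} gives $n^{1-\eps'}\le r^{1+\eps'}$ instead, which proves Theorem~\ref{maingraph}.

For Theorem~\ref{maingrowth}, the second bound gives (i) if $\cM$ omits a graphic matroid. The first bound gives (ii) if $\cM$ contains all graphic matroids but omits a $\GF(p)$-representable one. Otherwise (iii) holds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ahl} N. Alon, S. Hoory and N. Linial, The Moore bound for irregular graphs, Graphs Combin. 18 (2002), 53--57.
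\bibitem{alwz} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, Ann. of Math. 194 (2021), 795--815.
\bibitem{bb} M. Bays and E. Breuillard, Projective geometries arising from Elekes--Szab\'o problems, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), 627--681; arXiv:1806.03422.
\bibitem{bt} B. Bollob\'as and A. Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, European J. Combin. 19 (1998), 883--887.
\bibitem{er} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, J. London Math. Soc. 35 (1960), 85--90.
\bibitem{fknp} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, Ann. of Math. 194 (2021), 475--495; arXiv:1910.13433.
\bibitem{ge} W. Ge, The K\H{o}vari--S\'os--Tur\'an theorem for $\GF(q)$-representable matroids, arXiv:2607.15226.
\bibitem{g11} J. Geelen, Small cocircuits in matroids, European J. Combin. 32 (2011), 795--801.
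\bibitem{gkw} J. Geelen, J.P.S. Kung and G. Whittle, Growth rates of minor-closed classes of matroids, J. Combin. Theory Ser. B 99 (2009), 420--427.
\bibitem{gw} J. Geelen and G. Whittle, Cliques in dense $\GF(q)$-representable matroids, J. Combin. Theory Ser. B 87 (2003), 264--269.
\bibitem{hr} E. Hrushovski, On pseudo-finite dimensions, Notre Dame J. Form. Log. 54 (2013), 463--495.
\bibitem{ks} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, Combin. Probab. Comput. 5 (1996), 79--90.
\bibitem{kz} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024), 109653.
\bibitem{mader} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, Math. Ann. 174 (1967), 265--268.
\bibitem{nnr} P. Nelson, S. Norin and F. Rivera Omana, On the density of matroids omitting a complete-graphic minor, arXiv:2306.15061.
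\bibitem{oxley} J.G. Oxley, Matroid Theory, 2nd edition, Oxford University Press, 2011.
\bibitem{rt} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms (2012), 373--387.
\bibitem{strassen} V. Strassen, The existence of probability measures with given marginals, Ann. Math. Statist. 36 (1965), 423--439.
\end{thebibliography}

\end{document}
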